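# Short Proofs for Approximate Strong Equilibrium in Job Scheduling Games

Claude

*Autonomous unpublished manuscript*

## Abstract

A Nash equilibrium (NE) of a job scheduling game may admit a joint deviation from which several jobs all profit. Feldman and Tamir bounded this profit on identical machines. They proved that on three machines no coalition can improve the cost of every member by a factor above $\frac54$ in an NE, or above $\frac12+\frac{\sqrt6}{4}$ in a schedule built by the *Longest Processing Time* (LPT) rule. Both constants are tight. They also gave weaker bounds for any number of machines, and Chen, Li, and Zhang later extended the constant $\frac54$ to that case.

We give short, self-contained proofs of these results. For NE we weight the jobs so that a deviation beating $\frac54$ would lower the total weight, which is impossible. This handles every number of machines at once. For LPT on three machines, we replace the original case analysis by the product of two inequalities. As a by-product, the weights give a bound of $\frac{11}{9}$ for LPT on any number of machines.

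## 1. Introduction

We study games in which each job chooses one of $m$ identical machines and pays the total load of that machine. A schedule is a *Nash equilibrium* (NE) if no job can lower its cost by moving alone. It is a *strong equilibrium* (SE; Aumann, 1959) if no group of jobs can move so that all of them pay less.

The two notions already differ on three machines. Schedule (a) in Figure 1 is an NE. Nevertheless, the jobs of sizes 5 and 2 can move together to schedule (b), and each of them improves by a factor of $\frac54$.

| | $M_1$ | $M_2$ | $M_3$ |
|---|---|---|---|
| (a) | 5, 5 | 3, 2 | 3, 2 |
| (b) | 2, 2 | 3, 5 | 3, 5 |

*Figure 1: An NE and a profitable deviation from it (Feldman & Tamir, 2009).*

Feldman and Tamir (2009) introduced three measures of such deviations. They analyzed them for general NE schedules and for those produced by the *Longest Processing Time* (LPT) rule. Their main result concerns the first measure, and it is the main subject of this paper.

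**1. Minimum Improvement Ratio:** A schedule is an $\alpha$-SE if no coalition can improve the cost of every member by a factor greater than $\alpha$. Feldman and Tamir proved the following.

- Every NE is a $\frac54$-SE for $m=3$, and a $(2-\frac{2}{m+1})$-SE for general $m$.
- Every LPT schedule is a $(\frac12+\frac{\sqrt6}{4})$-SE for $m=3$, and a $(\frac43-\frac1{3m})$-SE for general $m$.
- The constants $\frac54$ and $\frac12+\frac{\sqrt6}{4}$ are attained for every $m\ge3$.

Section 3 proves all of these statements. The NE bound is proved in the stronger form due to Chen, Li, and Zhang (2014), with the constant $\frac54$ for every $m$. Our proof of it examines one machine at a time. It needs no minimal counterexample, no structure theory of deviations, and no makespan bound.

**2. Maximum Improvement Ratio:** This is the largest factor by which a single coalition member can improve. In Section 4, the bound $\frac53$ for LPT on three machines follows in a few lines from a lemma of Section 3.

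**3. Maximum Damage Ratio:** This is the largest factor by which the cost of a job outside the coalition can grow. Section 5 recalls the arguments for the known bounds, since one of them combines with our weights to show that every LPT schedule is an $\frac{11}{9}$-SE.

Table 1 summarizes the bounds. We do not revisit the lower-bound examples for the last two measures, or the approximation scheme and hardness results of Feldman and Tamir.

| Measure | Schedule | Feldman and Tamir | Proved here |
|---|---|---|---|
| $IR_{min}$ | NE, $m=3$ | $\frac54$, tight | same (Theorems 3.1, 3.2) |
| $IR_{min}$ | NE, any $m$ | $2-\frac2{m+1}$ | $\frac54$ (Theorem 3.1) |
| $IR_{min}$ | LPT, $m=3$ | $\frac12+\frac{\sqrt6}4$, tight | same (Theorems 3.4, 3.5) |
| $IR_{min}$ | LPT, any $m$ | $\frac43-\frac1{3m}$ | same (Corollary 3.6), and $\frac{11}9$ (Theorem 5.3) |
| $IR_{max}$ | LPT, $m=3$ | $\frac53$ | same (Theorem 4.1) |
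| $DR_{max}$ | NE and LPT, any $m$ | $2$ and $\frac32$ | same (Theorem 5.2) |

*Table 1: Upper bounds for the three measures.*

**Related work:** The notion of an $\alpha$-SE is due to Albers (2009). Andelman, Feldman, and Mansour (2007) showed that every NE on two identical machines is an SE. Feldman and Tamir derived their three-machine bounds from a description of all profitable deviations, which they called the flower structure. They derived their general bounds from makespan guarantees (Graham, 1969; Finn & Horowitz, 1979). Chen (2009) treated four machines, obtaining $\frac54$ for NE and $\frac12+\frac{\sqrt{345}}{30}$ for LPT. The latter bound is not reproved here. Chen et al. (2014) then devoted a paper to a graph-theoretic proof of the bound $\frac54$ for all $m$. Theirs is the only earlier proof of that bound known to us.

Weighting arguments are a standard tool in bin packing (Johnson, Demers, Ullman, Garey, & Graham, 1974). To our knowledge, the weights used here are new. Our treatment of LPT takes several ingredients from Feldman and Tamir: the flower structure, the scaling by the last job on the most loaded machine, the facts in Lemma 3.3 (compare their Proposition A.1 and Claim A.3), inequality (6) below (their Equation (2)), and the tight instances. All of these are proved below. The new step is inequality (4), which replaces their cases on the load of that machine and on which jobs leave it.

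## 2. Model and Preliminaries

### 2.1 Resilience to Deviations by Coalitions

There are $m$ identical machines $M_1,\dots,M_m$ and finitely many jobs, where job $j$ has size $p_j>0$. A *schedule* $s$ places each job on a machine. The *load* $L_i$ is the total size of the jobs on $M_i$, and the *cost* $c_j$ is the load of the machine holding $j$. For a second schedule $s'$ we write $L_i'$ and $c_j'$.

We call $s'$ a *profitable deviation* from $s$ for a nonempty coalition $\Gamma$ if the jobs outside $\Gamma$ keep their machines and $c_j'<c_j$ for all $j\in\Gamma$. A job *migrates* if it changes machine, and *stays* otherwise. In a profitable deviation at least one job migrates, and all migrating jobs belong to $\Gamma$. An NE is a schedule with no profitable deviation for a coalition of one job.

**Definition 2.1** *The measures $IR_{min}(s)$, $IR_{max}(s)$ and $DR_{max}(s)$ are the largest values of*
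$$\min_{j\in\Gamma}\frac{c_j}{c_j'},\qquad \max_{j\in\Gamma}\frac{c_j}{c_j'},\qquad \max_{j\notin\Gamma}\frac{c_j'}{c_j},$$
*respectively, over all profitable deviations from $s$. They equal 1 if there is no such deviation. A schedule $s$ is an $\alpha$-SE if $IR_{min}(s)\le\alpha$.*

### 2.2 Job Scheduling on Identical Machines

**Observation 2.2** *Let $s$ be an NE.*

*(a) Every job $j$ satisfies $p_j\ge c_j-L_k$ for every machine $M_k$.*

*(b) In a profitable deviation, no migrating job was alone on its machine.*

*(c) In a profitable deviation, every machine that receives a job also loses one.*

*Proof*: Part (a) says that $j$ does not gain by moving to $M_k$. For (b), a job that is alone pays $p_j$, which is the least it can pay. For (c), if $j$ enters $M_k$ and nothing leaves $M_k$, then $c_j'\ge L_k+p_j\ge c_j$. □

The LPT rule places the jobs from largest to smallest, each on a machine whose current load is least. Our upper bounds allow arbitrary tie-breaking.

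**Observation 2.3** *In an LPT schedule, let $q$ be the smallest size of a job on $M_i$. Then, on every machine, the jobs of size at least $q$ have total size at least $L_i-q$. In particular, the schedule is an NE* (Fotakis et al., 2002).

*Proof*: The last job placed on $M_i$ has size $q$. Just before it was placed, the least load was $L_i-q$, and all jobs already placed had size at least $q$. □

The next claim is needed only for $m\le3$. It is not used in the proof of Theorem 3.1.

**Claim 2.4 (flower structure)** *An NE on at most two machines has no profitable deviation. In a profitable deviation from an NE on three machines, the machines can be numbered so that the migrations are exactly along $1\to2$, $2\to1$, $1\to3$ and $3\to1$, and*
$$L_1'<L_i<L_i'<L_1\qquad(i=2,3).$$

*Proof*: Draw an arc $i\to k$ if a job migrates from $M_i$ to $M_k$. Such an arc implies $L_k'<L_i$, so the total load on any directed cycle strictly drops. Hence no cycle visits all the machines. By Observation 2.2(c), some cycle exists. This rules out $m\le2$.

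For $m=3$, some two machines form a cycle, so the third, $M_3$, gains load. It therefore receives a job, say from $M_1$. Either of the arcs $3\to2$ and $2\to3$ would complete a cycle through all three machines, so both are absent. Since $M_3$ must lose a job, $3\to1$ is present. Now $M_1$ and $M_3$ form a cycle, so $M_2$ gains load too. The remaining inequalities are those of the four arcs. □

## 3. $\alpha$-Strong Equilibrium

A deviation preserves the total size of the jobs, but some machines may gain load. We discount the sizes of the migrating jobs so that, if all of them improve by more than $\frac54$, no machine gains.

**Theorem 3.1** *For every $m$, every NE schedule on $m$ identical machines is a $\frac54$-SE.*

*Proof*: Suppose that in some profitable deviation from an NE, every migrating job has $c_j'<\frac45c_j$. Some job is not alone, so no machine is empty. Scale the sizes so that the least load is 1. By Observation 2.2(a), every job satisfies
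$$c_j\ge1\qquad\text{and}\qquad p_j\ge c_j-1. \tag{1}$$

Call a machine *vacated* if all of its original jobs migrate. Give each job a fixed weight
$$w_j=\begin{cases}p_j & \text{if $j$ stays,}\\[2pt] \dfrac{4}{5c_j}\,p_j & \text{if $j$ leaves a vacated machine,}\\[6pt] (2-c_j)\,p_j & \text{if $j$ leaves any other machine.}\end{cases}$$
We first check that every migrating job $j$, with $c=c_j$, satisfies
$$0\le w_j\le \frac{p_j}{c}\qquad\text{and}\qquad p_j-w_j\ge\frac45c-1. \tag{2}$$
If $j$ leaves a vacated machine, the bounds on $w_j$ are clear, and by (1),
$$p_j-w_j\ge\Big(1-\frac4{5c}\Big)(c-1)=\frac45c-1+\frac{(c-2)^2}{5c}.$$
Otherwise $j$ shares its machine with a job that stays, so (1) gives $c\ge2(c-1)$. Hence $0\le2-c\le1/c$, and
$$p_j-w_j\ge(c-1)^2=\frac45c-1+\Big(c-\frac75\Big)^2+\frac1{25}.$$
This proves (2). In particular, $0\le w_j\le p_j$ for all jobs.

A machine that receives no job does not gain weight. Now take a machine that receives a job. Let $L,W$ be its load and weight before the deviation, and $L',W'$ its load and weight afterwards. Every arriving job $j$ has $L'<\frac45c_j$. There are two cases.

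1. *The machine is vacated.* Then $W=\frac45$. All its new jobs are arrivals, so summing over them and using (2) gives
$$W'\le\sum_j\frac{p_j}{c_j}<\frac{4}{5L'}\sum_jp_j=\frac45=W.$$

2. *Some job stays on the machine.* That job has size at least $L-1$, so the departing jobs have total size $D\le1$. Hence $W=L-(L-1)D\ge1$. For any one arriving job $j$, (2) gives
$$W'\le L'-(p_j-w_j)<\frac45c_j-\Big(\frac45c_j-1\Big)=1\le W.$$

Thus no machine gains weight, and at least one loses weight. This is impossible, because the total weight is fixed. □

The constant cannot be lowered.

**Theorem 3.2** *For every $m\ge3$, some NE schedule $s$ has $IR_{min}(s)=\frac54$.*

*Proof*: Take Figure 1(a) and add $m-3$ machines, each holding one job of size 5. The least load is 5 and every job has $p_j\ge c_j-5$, so this is an NE. In the deviation to Figure 1(b), the migrating jobs improve from 10 to 8 and from 5 to 4. □

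We turn to LPT on three machines. Fix a profitable deviation from an LPT schedule, and number the machines as in Claim 2.4. Scale the sizes so that the smallest job on $M_1$ has size 1, and put $\ell=L_1-1$. Call a job *long* if its size is at least 1. All jobs on $M_1$ are long. By Observation 2.3, the long jobs on each of $M_2$ and $M_3$ have total size at least $\ell$. In particular, $L_2,L_3\ge\ell$.

**Lemma 3.3** *Each of $M_2,M_3$ sends a long job to $M_1$, and $M_1$ holds at least three jobs before the deviation.*

*Proof*: Each of $M_2,M_3$ receives a long job from $M_1$. If it also kept all its own long jobs, its new load would be at least $\ell+1=L_1$, contrary to Claim 2.4. So it loses a long job, which can only go to $M_1$.

Since $M_1$ sends jobs to two machines, it holds at least two jobs. Suppose it holds exactly two, of sizes $\ell$ and 1, so that both migrate. The machine receiving the job of size $\ell$ ends with load below $\ell+1$, so it sends all its long jobs to $M_1$. Together with a long job from the remaining machine, they give $L_1'\ge\ell+1=L_1$, contrary to Claim 2.4. □

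**Theorem 3.4** *Every LPT schedule on three machines is a $(\frac12+\frac{\sqrt6}4)$-SE.*

*Proof*: Let $r>1$ be the least improvement ratio in the coalition. By Claim 2.4,
$$rL_1'\le L_2,\qquad rL_2'\le L_1,\qquad rL_3'\le L_1. \tag{3}$$
Take three jobs of $M_1$. One of the other two machines, say $M_3$, receives at most one of them. After the deviation, $M_1$ and $M_2$ together hold two of these jobs, a long job from $M_3$, and all the original jobs of $M_2$. Therefore
$$L_1'+L_2'\ge L_2+3. \tag{4}$$
Adding the first two inequalities of (3) now gives $r(L_2+3)\le L_2+\ell+1$. Since $L_2\ge\ell$ and $r>1$,
$$3r-1\le(2-r)\,\ell. \tag{5}$$
Let $P\ge3\ell+1$ be the total load. Adding all three inequalities of (3) gives $rP\le P+L_1-L_3\le P+1$. Hence $(r-1)(3\ell+1)\le1$, that is,
$$3(r-1)\,\ell\le2-r. \tag{6}$$
The left sides of (5) and (6) are positive. Multiplying the two inequalities and cancelling $\ell$ gives $3(r-1)(3r-1)\le(2-r)^2$. This is $8r^2-8r-1\le0$, so $r\le\frac12+\frac{\sqrt6}4$. □

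Equality in (5) and (6) leads to the tight instance of Feldman and Tamir.

**Theorem 3.5** *For every $m\ge3$, some LPT schedule $s$ has $IR_{min}(s)\ge\frac12+\frac{\sqrt6}4$.*

*Proof*: Let $a=\sqrt{8/3}$, and take jobs of sizes $a,\ a,\ 3-a,\ 2a-2,\ 1,\ 1,\ 1$, listed from largest to smallest. On three machines, LPT with ties broken by lowest index produces the first row below.

| | $M_1$ | $M_2$ | $M_3$ |
|---|---|---|---|
| before | $a,\ 1,\ 1$ | $a,\ 1$ | $3-a,\ 2a-2$ |
| after | $1,\ 3-a$ | $a,\ a$ | $1,\ 1,\ 2a-2$ |

In the deviation to the second row, all three jobs leave $M_1$ and two jobs enter it. Those leaving improve by $\frac{a+2}{2a}=\frac12+\frac{\sqrt6}4$. Those entering improve by $\frac{a+1}{4-a}$, which is the same number because $3a^2=8$.

For $m>3$, add $m-3$ jobs of size 4. LPT gives each of them a machine of its own, and the other jobs are scheduled as before. □

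The bounds of Feldman and Tamir for general $m$ follow at once.

**Corollary 3.6** *On $m$ identical machines, every NE is a $(2-\frac2{m+1})$-SE, and every LPT schedule is a $(\frac43-\frac1{3m})$-SE.*

*Proof*: For $m\le2$ there is no profitable deviation, by Claim 2.4. For $m\ge3$, both constants are at least $\frac54$ and Theorem 3.1 applies, except for LPT with $m=3$. In that case Theorem 3.4 applies, since $\frac12+\frac{\sqrt6}4<\frac{11}9$. □

## 4. Maximum Improvement Ratio

Lemma 3.3 also controls the improvement of a single job.

**Theorem 4.1** *Every LPT schedule $s$ on three machines has $IR_{max}(s)<\frac53$.*

*Proof*: We keep the notation of Lemma 3.3, which gives $\ell\ge2$ and $L_1'\ge2$. A job that ends on $M_2$ or $M_3$ had cost at most $\ell+1$ and now has cost above $\ell$. Its improvement ratio is therefore below $\frac32$.

For the jobs that end on $M_1$, conservation of load and $L_2',L_3'<L_1$ give
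$$L_1'>L_2+L_3-L_1\ge\max(L_2,L_3)-1\ge L_1-2.$$
A job entering $M_1$ thus saves less than 1 and still pays at least 2, so its ratio is below $\frac32$. A job staying on $M_1$ saves less than 2. It is long and is joined by two long jobs, so it still pays at least 3, and its ratio is below $\frac53$. □

## 5. Maximum Damage Ratio

The next lemma isolates the arguments in Theorems 5.1 and 5.3 of Feldman and Tamir (2009). Let $L_{min}$ be the least load before the deviation.

**Lemma 5.1** *In a profitable deviation from an NE, every migrating job has $c_j\le2L_{min}$. If the original schedule is an LPT schedule, then $c_j\le\frac32L_{min}$.*

*Proof*: By Observation 2.2, the machine of a migrating job $j$ holds at least two jobs, each of size at least $c_j-L_{min}$. Hence $c_j\le2L_{min}$.

For LPT, let $M_1$ be the most loaded machine that loses a job. Scale its smallest job to size 1, and write $L_1=\ell+1$. Observation 2.3 gives $L_{min}\ge\ell$, so it suffices to show that $\ell\ge2$.

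Suppose $\ell<2$. Then $M_1$ holds exactly two jobs, of sizes $\ell$ and 1. Give a job score 2 if its size is at least $\ell$, score 1 if its size lies in $[1,\ell)$, and score 0 otherwise. Initially $M_1$ has score at least 3, and by Observation 2.3 every machine has score at least 2.

Any set of jobs with score at least 3 has total size at least $\min(3,\ell+1)=L_1$. A machine that receives a job ends with load below $L_1$, and hence with score at most 2. So no machine gains score. But $M_1$ receives a job, by Observation 2.2(c), and therefore loses score. This is a contradiction. □

**Theorem 5.2** *For every $m$, $DR_{max}(s)<2$ for NE schedules and $DR_{max}(s)<\frac32$ for LPT schedules.*

*Proof*: If the load of $M_k$ rises, then $M_k$ receives some job $j$, and $L_k'/L_k<c_j/L_{min}$. Apply Lemma 5.1. □

Combining the lemma with our weights gives a further bound.

**Theorem 5.3** *For every $m$, every LPT schedule is an $\frac{11}9$-SE.*

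*Proof*: Repeat the proof of Theorem 3.1 with $\frac9{11}$ in place of $\frac45$, so that a job leaving a vacated machine has weight $9p_j/(11c_j)$. Apart from being less than 1, the value of the constant matters only in the last inequality of (2). By Lemma 5.1, every migrating job now has $1\le c\le\frac32$. On this range the required inequality follows from
$$\Big(1-\frac9{11c}\Big)(c-1)=\frac9{11}c-1+\frac{(3-2c)(3-c)}{11c}$$
and
$$(c-1)^2=\frac9{11}c-1+\Big(c-\frac{31}{22}\Big)^2+\frac7{484}.$$
The rest of the proof is unchanged. □

For $m\ge5$, the best earlier bound known to us is the $\frac54$ of Chen et al. (2014).

## 6. Conclusions and Open Problems

The tight bound $\frac54$ for NE schedules follows, for any number of machines, from one choice of weights and two completed squares. The tight bound for LPT on three machines follows from two inequalities, one for the total load and one for the load on a pair of machines.

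We leave two questions.

**1.** The supremum of $IR_{min}$ over LPT schedules on arbitrarily many machines is at most $\frac{11}9$. What is its exact value? Our upper bound uses the LPT rule only through the NE property and Lemma 5.1.

**2.** Do similar weights give tight bounds on uniformly related machines, a setting proposed by Feldman and Tamir?
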